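\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Local holomorphic maps preserving invariant $(p,p)$-forms into arbitrary bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an irreducible bounded symmetric domain of dimension $n\ge2$. We consider germs of holomorphic maps $F_1,\dots,F_m$ of rank at least $p$ from $D$ into arbitrary bounded symmetric domains, such that the pull-backs of the $p$-th powers of the invariant K\"ahler forms add up to that of $D$. We prove that the maps are always algebraic. For every $p<n$, each of them is an isometry up to a constant, and so is totally geodesic if $\rank D\ge2$. For $p=n$ the same holds if $n=2$ or if no target has larger rank than $D$. It fails for $p=n$ and every $D$ of rank at least two, with a target of rank $\rank D+1$.
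\end{abstract}

\section{Introduction}

In their work on commutants of Hecke correspondences, Clozel and Ullmo \cite{CU} were led to germs of holomorphic maps from an irreducible bounded symmetric domain $D$ into a product $D^m$ that preserve the invariant metric or the invariant volume. Mok \cite{Mo3} proved that germs of holomorphic isometries between bounded symmetric domains extend globally, and that they are totally geodesic when the source is irreducible of rank at least two. Mok and Ng \cite{MN} settled the volume-preserving case. Mok \cite[Problem 5.3.1]{Mo2} asked about the intermediate powers of the K\"ahler form, that is, about the equation $\omega_D^p=\sum F_j^*\omega_j^p$.

Yuan \cite{Yu1} proved total geodesy when the source and all targets are balls, and when all targets equal $D$, the maps have full rank, and $p$ exceeds the null dimension of $D$. According to \cite[Section 5]{Yu2}, later work, cited there as [DY26], completes the case of maps $D\to D^m$ for all $p$; we know that work only through this account. For general targets there are two main results. For a single map and $p<\dim D$, Chan and Yuan \cite{CY} showed by pointwise linear algebra that the map is an isometry up to a constant. Their argument does not apply to a sum of several terms. For $p=1$, Yuan--Zhang \cite{YZ2} and Xiao \cite{Xi} recently proved that every nonconstant $F_j$ is an isometry up to a constant when $D=\BB^n$, $n\ge 2$, extending \cite{YZ1}. Xiao also treats sources of higher rank and certain negative coefficients.

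In this paper we solve the problem for all $p<\dim D$, with any number of maps and no condition on the targets. We also show that the restriction on $p$ is necessary for every $D$ of rank at least two. For these $D$ we find the exact bound on the rank of the targets under which rigidity persists in top degree. One case is left open, namely $D=\BB^n$ and $p=n\ge3$ with some target of rank at least two. There we prove algebraicity and properness, but not rigidity.

As in \cite{MN,Yu1}, the proof begins with algebraicity. Those papers apply Huang's theorem \cite{Hu} to a sphere bundle, which need not be strongly pseudoconvex when the target has large null dimension. We use the same Levi form, together with a derivation of the field generated by the maps, and need only its semipositivity. The equation then becomes an identity of rational forms on $X\times\overline X$, where $X$ is a finite cover of the compact dual of $D$. This is the setting of \cite{Xi}, where for $p=1$ one can compare divisors directly. For $p\ge2$, a divisor with degenerate Levi form need not produce a pole of the $p$-th power, and the main task is to exclude such divisors. For the ball we do so by intersecting them with the complexified sphere. In higher rank we restrict the equation to boundary components and apply induction and the maximum principle. The use of boundary components goes back to Mok--Tsai \cite{MT}, and that of characteristic vectors and their null directions to Mok \cite{Mo1}.

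\section{Background and main theorems}

All domains are taken in their Harish-Chandra realizations. Let $\Omega$ be irreducible of rank $r$, with generic norm $h_\Omega(Z,W)$, and put $\omega_\Omega=-\ddb\log h_\Omega(Z,Z)$. An {\em invariant K\"ahler form} on a product $\prod\Omega_a$ of irreducible domains is a form $\sum c_a\omega_{\Omega_a}$ with all $c_a>0$. We use the following standard facts (see \cite{Lo,FK,Mo1}).

\begin{itemize}
\item[(B1)] $\Omega$ is the unit ball of a norm $\|\cdot\|$. The polynomial $h_\Omega$ equals $1-\langle Z,W\rangle$ plus terms of bidegree $(i,i)$ in $(Z,\overline W)$, $2\le i\le r$, where $\langle\ ,\ \rangle$ is a Hermitian inner product. It does not vanish if $\|Z\|\|W\|<1$. Every vector lies in the span of a frame $e_1,\dots,e_r$, on which $\|\sum t_ae_a\|=\max|t_a|$ and $h_\Omega(\sum t_ae_a,\sum t'_ae_a)=\prod(1-t_a\overline{t'_a})$. The Shilov boundary is given by $|t_1|=\dots=|t_r|=1$, and its open pieces are uniqueness sets for holomorphic functions.

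\item[(B2)] An invariant K\"ahler metric is complete, dominates a multiple of the Euclidean metric, and has nonpositive bisectional curvature. If $R(V,\overline V,E,\overline E)=0$, then $V\perp E$. (In each factor $[V,\overline E]=0$; pair this with the centre of the isotropy algebra.)

\item[(B3)] For $r\ge2$, the smooth part of $\p\Omega$ is the $\Aut_0(\Omega)$-orbit of $e_1$. The leaf of its Levi null foliation through $e_1$ is $e_1+\Omega'$, where $\Omega'$ is irreducible of rank $r-1$ with frame $e_2,\dots,e_r$. For $x\in\Omega'$ one has $h_\Omega(te_1+x,te_1+x)=(1-|t|^2)h_{\Omega'}(x,x)$.

\item[(B4)] Let $M$ be the compact dual and $\overline M$ its conjugate. The closure of $\{h_\Omega=0\}$ in $M\times\overline M$ is irreducible, and $h_\Omega$ vanishes on it to first order. It is a locally trivial bundle over either factor. The fibre is the Schubert divisor, which is ample, and is normal by \cite{RR}.
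\end{itemize}

Let $D\subset\CC^n$ be an irreducible bounded symmetric domain and $U\subset D$ a connected open set. Let $\Omega_1,\dots,\Omega_m$ be bounded symmetric domains, possibly reducible, with invariant K\"ahler forms $\omega_1,\dots,\omega_m$. For $1\le p\le n$ we consider holomorphic maps $F_j:U\to\Omega_j$ such that
\begin{equation}\label{eq}
\omega_D^p=\sum_{j=1}^mF_j^*\omega_j^p .
\end{equation}
Positive conformal constants can be absorbed in the $\omega_j$. The rank of a map means its generic rank. A map of rank less than $p$ contributes nothing to (\ref{eq}), so we discard such maps.

\begin{theorem}\label{main}
Let $n\ge2$, and let $F_1,\dots,F_m$ have rank at least $p$ and satisfy (\ref{eq}). Assume one of the following:
\begin{itemize}
\item[\rm(a)] $p<n$;
\item[\rm(b)] $p=n$ and $\rank\Omega_j\le\rank D$ for all $j$;
\item[\rm(c)] $p=n=2$.
\end{itemize}
Then each $F_j$ extends to a proper holomorphic embedding $D\to\Omega_j$ with
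$$F_j^*\omega_j=k_j\,\omega_D,$$
where the $k_j$ are positive constants and $\sum k_j^p=1$. If $\rank D\ge2$, or if $\Omega_j$ is a product of balls, then $F_j$ is totally geodesic.
\end{theorem}

The assumption $n\ge2$ is needed because of the root embeddings of the disc \cite{Mo3}. For a ball and a target of higher rank, isometries need not be totally geodesic \cite{Mo4}. The next theorem shows that neither (a) nor (b) can be relaxed in higher rank.

\begin{theorem}\label{sharp}
Let $D$ be irreducible of dimension $n$ and rank $r\ge2$. There are a bounded symmetric domain $\Omega_1$ of rank $r+1$, an invariant K\"ahler form $\omega_1$, and a proper holomorphic embedding $F:D\to\Omega_1$ with $F^*\omega_1^n=\omega_D^n$, such that $F$ is neither an isometry up to a constant nor totally geodesic.
\end{theorem}

Algebraicity holds without any restriction. A function is {\em Nash algebraic} if it is algebraic over the field of rational functions of its variables.

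\begin{theorem}\label{alg}
Let $U\subset\CC^n$ be a connected open set, and let $F_j:U\to\Omega_j$ be holomorphic maps of rank at least $p\ge1$. If the coefficients of $\sum F_j^*\omega_j^p$ are Nash algebraic in $(z,\bar z)$, then every $F_j$ is Nash algebraic.
\end{theorem}

Applying Theorem \ref{main} to the local branches of a correspondence, as in \cite{CU,Yu1}, we get the following.

\begin{corollary}
Let $\rank D\ge2$ and $p<n$. Let $D/\Gamma$ and $\Omega_1/\Gamma_1$ be quotients by torsion free discrete groups. Let $Y\subset D/\Gamma\times\Omega_1/\Gamma_1$ be an irreducible subvariety with projections $\pi_1,\pi_2$, where $\pi_1$ is finite and surjective. If $\pi_{1*}\pi_2^*\omega_1^p$ is a positive constant multiple of $\omega_D^p$, then $Y$ is totally geodesic.
\end{corollary}

We quote two rigidity theorems.

\begin{theorem}[Mok {\cite[Theorems 1.3.1, 1.3.2]{Mo3}}]\label{mok}
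Let $D,\Omega$ be irreducible. A germ of holomorphic map $f$ from $D$ to $\Omega$ with $f^*\omega_\Omega=\lambda\omega_D$, $\lambda>0$, extends to a proper holomorphic embedding of $D$. It is totally geodesic if $\rank D\ge2$.
\end{theorem}

\begin{theorem}[Tsai \cite{Ts}]\label{tsai}
Let $D,\Omega$ be irreducible, with $\rank D\ge2$ and $\rank D\ge\rank\Omega$. Every proper holomorphic map $D\to\Omega$ is a totally geodesic embedding, isometric up to a constant.
\end{theorem}

\section{Algebraic extension}

\subsection{Algebraicity}

The Levi form below is the one computed in \cite{Yu1}. Ruling out infinitesimal deformations of the graph is also the strategy of \cite{Mo3,Xi} for $p=1$.

\begin{proof}[\bf Proof of Theorem \ref{alg}]
Let $L$ be the field of meromorphic functions on $U$ generated over $\CC(z)$ by the components of all $F_j$ and $dF_j$. Suppose that a component of $F_1$ is transcendental over $\CC(z)$. Then there is a derivation $\delta:L\to L$ that vanishes on $\CC(z)$ and has $\delta F_1\ne0$. Put $V_j=\delta F_j$; this is a meromorphic vector field along $F_j$. The ring $L\otimes_\CC\overline L$ embeds in the meromorphic functions of $(z,\bar w)$. Its fraction field carries the derivations $\delta\otimes1$ and $1\otimes\bar\delta$, and these kill every element that is algebraic over $\CC(z,\bar w)$.

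Fix a constant decomposable $p$-vector $\xi$ and put $\eta_j=dF_j(\xi)$. Let $N_j$ be the squared norm on the total space of $\wedge^pT\Omega_j$. It is a rational function of the coordinates and their conjugates. By hypothesis, the polarization of $\sum N_j(F_j,\eta_j)$ is algebraic over $\CC(z,\bar w)$. Apply both derivations to it and set $w=z$. By the chain rule, the result is the sum of the Levi forms of the $N_j$ on the vectors $(V_j,\delta\eta_j)$. Thus
$$0=\sum_j\Big(|\zeta_j|^2-|\eta_j|^2\sum_{a=1}^pR(V_j,\overline{V_j},E_{ja},\overline{E_{ja}})\Big).$$
Here $\zeta_j$ is the vertical part of $(V_j,\delta\eta_j)$ for the Chern connection, and $(E_{ja})_a$ is an orthonormal basis of the $p$-plane of $\eta_j$ when $\eta_j\neq0$. All terms are nonnegative, so all vanish. Since $\xi$ is arbitrary and $\rank F_1\ge p$, (B2) shows that $V_1$ is orthogonal to the image of $dF_1$.

Choose $z_0$ where $V_1$ is holomorphic and nonzero. Automorphisms of $\Omega_1$ are birational, so we may assume $F_1(z_0)=0$. Polarize the orthogonality relation and put $z=z_0$. By (B1) the polarized metric tensor $g(0,\overline W)$ does not depend on $W$; call it $g_0$. We get $g_0(dF_1(w),V_1(z_0))\equiv0$, and hence $g_0(F_1(w),V_1(z_0))\equiv0$. This is a linear relation with constant coefficients among the components of $F_1$. Applying $\delta$ and putting $w=z_0$ gives $V_1(z_0)=0$, a contradiction.
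\end{proof}

\subsection{Logarithmic forms}

Let $X,Y$ be irreducible algebraic varieties, and write $\p,\bar\p$ for the differentials along the two factors of $X\times Y$. A {\em kernel} is a nonzero element of $\CC(X)\otimes_\CC\CC(Y)$. A {\em logarithmic form} is a finite sum
$$\alpha=-\sum_ac_a\ddb\log\varphi_a,\qquad c_a>0,$$
where the $\varphi_a$ are kernels. An irreducible hypersurface $Z\subset X\times Y$ is {\em mixed} if it dominates both factors. A kernel has no pole along such a $Z$, so $m_Z(\alpha):=\sum c_a\operatorname{ord}_Z\varphi_a\ge0$. Near a general point of $Z$, with local equation $\psi$,
\begin{equation}\label{local}
\alpha=-m_Z(\alpha)\ddb\log\psi+\text{a holomorphic form}.
\end{equation}

\begin{lemma}\label{pos}
A logarithmic form $\alpha$ vanishes if and only if $m_Z(\alpha)=0$ for all mixed $Z$. In particular, a sum of logarithmic forms vanishes only if every summand does.
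\end{lemma}

\begin{proof}[\bf Proof]
If $m_Z(\alpha)>0$, then (\ref{local}) has a double pole, because $\p\psi\wedge\bar\p\psi\neq0$. Suppose that all $m_Z(\alpha)$ vanish. On smooth projective models, each $\varphi_a$ has a divisor of the form $E\times Y+X\times E'$. For general $z_0,w_0$ the function $\varphi_a(z,w)/(\varphi_a(z,w_0)\varphi_a(z_0,w))$ then has no zeros or poles. So it is constant, and $\alpha=0$. (This is Rosenlicht's unit theorem, used in the same way in \cite{Xi}.)
\end{proof}

A logarithmic form {\em on $X$} is one with $Y=\overline X$. We identify it with its restriction to the diagonal, which is a $(1,1)$-form. Identities pass between the two points of view by polarization. The pull-back of an invariant K\"ahler form on $\Omega$ by a rational map that sends some open set into $\Omega$ is logarithmic.

Now let $X$ be smooth of dimension $d$, with finitely many logarithmic forms built from regular functions. Let $S=\{\rho=0\}$ be a smooth piece of a real algebraic hypersurface in $X$. Call $z_0\in S$ {\em ordinary} if, near $z_0$, the Levi form of $S$ has constant rank $s$ and each kernel satisfies $\varphi_a(z,z)=\rho^{\ell_a}u_a$ with $u_a$ real analytic and nowhere zero. Ordinary points are dense in $S$. Let $A$ be the local leaf through $z_0$ of the Levi null foliation; it is a complex manifold of dimension $d-1-s$. Take a rational vector field $\nu$ of type $(1,0)$, regular at $z_0$, with $\nu\rho(z_0)\ne0$, and put
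$$k(\alpha)=\sum c_a\ell_a,\qquad \alpha^A=-\sum c_a\ddb\log\big(\nu^{\ell_a}\varphi_a\big)\big|_A .$$

\begin{lemma}\label{limit}
Let $z_0$ be ordinary.
\begin{itemize}
\item[\rm(i)] $A$ is an open piece of an algebraic variety, on which $\alpha^A$ is logarithmic.
\item[\rm(ii)] There are holomorphic coordinates $(t,y,x)\in\CC\times\CC^s\times\CC^{d-1-s}$ with $A=\{t=y=0\}$ and with the following property. In the frame $(t\p_t,\,t^{1/2}\p_y,\,\p_x)$ at the point $(t,0,x)$,
$$\alpha\longrightarrow k(\alpha)\gamma+\alpha^A\qquad\text{as }t\downarrow0,$$
where $\gamma$ is a nondegenerate $(1,1)$-form in the first $s+1$ directions, independent of $\alpha$.
\item[\rm(iii)] Suppose that $\alpha=G^*\omega_1$, where $G$ is regular and maps the side $\rho>0$ into $\Omega_1$. Then $\alpha^A=G_0^*\omega_1$ for a Nash algebraic map $G_0:A\to\Omega_1$ with $\rank G_0\ge\rank G|_A$.
\end{itemize}
\end{lemma}

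\begin{proof}[\bf Proof]
The null foliation is the Cauchy characteristic foliation of the hyperplane field defined by $\sigma=\sqrt{-1}\,\p\rho|_S$. So this field descends to the local leaf space. After multiplying $\rho$ by a positive real analytic function, we may assume that $\sigma$ itself descends. Then $\iota_v\p\bar\p\rho$ vanishes on $TS$ for every real vector $v$ tangent to $A$. It also vanishes on $JTS$, because $TA$ is $J$-invariant. Hence $\p\rho$ is a holomorphic section of the conormal bundle of $A$. We can therefore choose coordinates with $A=\{t=y=0\}$ and $\p\rho=dt$ along $A$, so that
\begin{equation}\label{rho}
\rho=t+\bar t+O(|t|^2+|y|^2).
\end{equation}

By polarization, the points $z\in A$ satisfy $\rho(z,z_0)=0$ and $\bar\p_w\rho(z,z_0)\wedge\bar\p_w\rho(z_0,z_0)=0$. These conditions do not depend on the defining function, so they are algebraic. Their linearization at $z_0$ defines the Levi null space $T_{z_0}A$. Hence they define $A$ near $z_0$, which gives (i).

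The error term in (\ref{rho}) keeps its order under differentiation in $x,\bar x$. It follows that the matrix $\rho_a\rho_{\bar b}/\rho^2-\rho_{a\bar b}/\rho$, written in the frame of (ii), tends to the block diagonal matrix
$$\operatorname{diag}\big(\tfrac14,\ -\tfrac12\rho_{y\bar y}(0,0,x),\ 0\big).$$
Its first two blocks define $\gamma$. The smooth form $\p\bar\p\log u_a$ tends to its restriction to $A$. On $A$ we have $\nu^{\ell_a}\varphi_a=\ell_a!\,(\nu t)^{\ell_a}u_a$, and $\nu t$ is holomorphic. This proves (ii).

For (iii), compose the maps $x\mapsto G(t,0,x)$ with automorphisms of $\Omega_1$ so that they send the base point to $0$. By Montel's theorem a subsequence converges, as $t\downarrow 0$, to a map $G_0:A\to\Omega_1$. By (ii), $G_0^*\omega_1=\alpha^A$. By (B2) this form dominates a multiple of the pull-back of the Euclidean form by $G|_A$, which gives the rank inequality. Finally, $G_0$ is constant, or it is algebraic by (i) and Theorem \ref{alg}.
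\end{proof}

The next lemma shows that the pole created when a map leaves its target cannot be cancelled by other logarithmic forms, even indefinite ones.

\begin{lemma}\label{exit}
Let $\alpha_1,\dots,\alpha_m$ be logarithmic forms built from regular functions on a smooth irreducible variety $X$, and let $b_1,\dots,b_m>0$. Suppose that $\alpha_1=G^*\omega_1$, where $G$ is a regular map of rank at least $q\ge1$ and $G^{-1}(\Omega_1)\ne\emptyset$. Then there is a piece $S\subset X$ of a real hypersurface, with $G(S)\subset\p\Omega_1$, such that $\sum b_j\alpha_j^q$ is unbounded near every point of $S$. In particular $\sum b_j\alpha_j^q\neq0$.
\end{lemma}

\begin{proof}[\bf Proof]
We use induction on $q$. A nonconstant regular map is unbounded. So the boundary of the semialgebraic set $G^{-1}(\Omega_1)$ disconnects $X$. It therefore contains a piece $S$ of a real algebraic hypersurface, one side of which is mapped into $\Omega_1$. Along $S$ we have $k(\alpha_1)>0$.

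Suppose that the sum is bounded near a point of $S$. We may take this point to be ordinary, with $\rank dG\ge q$ there. Put $e=\min(q,s+1)$. The first $s+1$ vectors of the frame in Lemma \ref{limit} tend to zero. So the part of $\sum b_j(k(\alpha_j)\gamma+\alpha_j^A)^q$ of degree $e$ in $\gamma$ vanishes:
$$\sum_jb_j\,k(\alpha_j)^e\,(\alpha_j^A)^{q-e}=0.$$
This is impossible if $e=q$. Otherwise $A$ has codimension $e$, and $\rank G|_A\ge q-e\ge1$. By Lemma \ref{limit}(iii), $\alpha_1^A=G_0^*\omega_1$ with $G_0$ algebraic of rank at least $q-e$. Pass to a Zariski open subset of a finite cover of the Zariski closure of $A$ on which all the data are regular, and omit the terms with $k(\alpha_j)=0$. The identity then contradicts the induction hypothesis.
\end{proof}

\subsection{Proper extension to a branched cover}

From now on $n\ge2$, and the $F_j$ have rank at least $p$ and satisfy (\ref{eq}). Write $h=h_D$, $\omega=\omega_D$ and $\alpha_j=F_j^*\omega_j$. By Theorem \ref{alg}, the components of the $F_j$ lie in a finite extension $K$ of $\CC(z)$. Let $\pi:X\to M$ be the normalization in $K$ of the compact dual of $D$. Choose a smooth affine Zariski open set $X^\circ\subset\pi^{-1}(\CC^n)$ on which $\pi$ is \'etale and every $F_j$ is regular and of constant rank. After shrinking $U$ we regard it as a subset of $X^\circ$, and we omit $\pi^*$ from the notation. Then $\sum\alpha_j^p=\omega^p$ on $X\times\overline X$.

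The following fact is due to Xiao \cite{Xi}. We include a short proof.

\begin{lemma}\label{irr}
The divisor $Z_0$ of $h$ in $X^\circ\times\overline{X^\circ}$ is reduced, irreducible and mixed.
\end{lemma}

\begin{proof}[\bf Proof]
Let $Z_M\subset M\times\overline M$ be the divisor in (B4), and $H_w\subset M$ its fibre over $w$. Since $Z_0$ is \'etale over $Z_M$, it is reduced and all its components are mixed. It remains to show that $\pi^{-1}(H_w)$ is irreducible for general $w$. The variety $X\times_MZ_M$ is a locally trivial bundle over $X$ with normal fibre, so it is normal. Hence so is its general fibre $\pi^{-1}(H_w)$ over $\overline M$. This fibre supports an ample divisor and $n\ge2$, so it is connected \cite[III.7.9]{Ha}. Being normal and connected, it is irreducible.
\end{proof}

A piece of real hypersurface in $X^\circ$ on which $h(z,z)=0$ is a totally real submanifold of $Z_0$ of maximal dimension. By the lemma it is Zariski dense in $Z_0$.

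Write $\omega_j=\sum_ac_{ja}\omega_{\Omega_{ja}}$ and $F_j=(F_{ja})_a$ according to the irreducible factors of $\Omega_j$. By Lemma \ref{irr},
\begin{equation}\label{fact}
h_{\Omega_{ja}}(F_{ja}(z),F_{ja}(w))=h(z,w)^{\ell_{ja}}Q_{ja}(z,w),
\end{equation}
where $Q_{ja}$ does not vanish identically on $Z_0$ and is regular on $X^\circ\times\overline{X^\circ}$. In particular $Q_{ja}$ is a kernel. Thus
\begin{equation}\label{split}
\alpha_j=k_j\omega+\theta_j,\qquad k_j=\sum_ac_{ja}\ell_{ja},\qquad\theta_j=-\sum_ac_{ja}\ddb\log Q_{ja}.
\end{equation}
Let $X_D$ be the connected component of $\pi^{-1}(D)$ that contains $U$. It is a normal complex space, finite over $D$.

\begin{proposition}\label{proper}
Every $k_j$ is positive, and every $F_j$ extends to a proper holomorphic map $X_D\to\Omega_j$ with finite fibres. In particular $F_j$ is an immersion on $X^\circ$.
\end{proposition}

\begin{proof}[\bf Proof]
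Apply Lemma \ref{exit} on $X^\circ$ with $G=F_j$. On the resulting hypersurface $S$ we have $h(z,z)=0$, since $\omega^p$ is unbounded there. The product over $a$ of the left sides of (\ref{fact}) vanishes on $S$, and hence on $Z_0$. So $k_j>0$.

Next we continue the maps along a path from $U$ in the connected set $X_D\cap X^\circ$ (compare \cite{MN,Yu1}). Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\alpha_j$ with respect to $\omega$. As long as all the maps stay in their targets, these are nonnegative, and (\ref{eq}) gives
\begin{equation}\label{eig}
\mu_1\mu_p^{\,p-1}\le\mu_1\cdots\mu_p\le1 .
\end{equation}
By (B2), $\mu_p$ has a positive lower bound along the path, so $\mu_1$ is bounded. By completeness, no map reaches the boundary of its target. Hence $F_j(X_D\cap X^\circ)\subset\Omega_j$. By normality $F_j$ extends holomorphically to $X_D$, and by the maximum principle its values lie in $\Omega_j$.

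Choose $a$ with $\ell_{ja}\ge1$. Write $Q_{ja}=\sum_if_i(z)\overline{g_i(w)}$, with both families linearly independent. For fixed $w\in X_D\cap X^\circ$, the function $Q_{ja}(\cdot,w)$ is bounded on $X_D\cap X^\circ$, by (\ref{fact}) and (B1). Each $f_i$ is a linear combination of such functions, so it is bounded. Likewise each $g_i$ is bounded. Thus $h_{\Omega_{ja}}(F_{ja},F_{ja})\le Ch(z,z)$ on $X_D$, and $F_j$ is proper. Its fibres are compact analytic sets. On them the finite map $\pi$ is locally constant, so they are finite.
\end{proof}

To prove Theorem \ref{main} it now suffices to show that
\begin{equation}\label{goal}
\theta_j=0\quad\text{for all }j .
\end{equation}
Indeed, (\ref{goal}) gives $\sum k_j^p=1$, and by Lemma \ref{pos} it gives $F_{ja}^*\omega_{\Omega_{ja}}=\ell_{ja}\omega$. So Theorem \ref{mok} applies to each nonconstant $F_{ja}$. If $D$ and $\Omega_{ja}$ are balls, the Schwarz lemma forces $\ell_{ja}=1$, and its equality case shows that $F_{ja}$ is totally geodesic.

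Call a mixed hypersurface $Z$ {\em extra} if $m_Z(\theta_j)>0$ for some $j$. Then $Z\ne Z_0$, so $\omega$ has no pole along $Z$. By Lemma \ref{pos}, (\ref{goal}) says that there are no extra hypersurfaces. For $p=1$ this follows at once from (\ref{local}), as in \cite{Xi}. We assume $p\ge2$ from now on.

\section{Rigidity and total geodesy for $p<n$}

\subsection{Sources of rank one}

Let $D=\BB^n$, so that $M=\PP^n$. At a general point of a mixed hypersurface $Z=\{\psi=0\}$, put $T=\ker\p\psi\subset TX$ and $T'=\ker\bar\p\psi\subset T\overline X$. The {\em Levi rank} of $Z$ is the rank of the pairing $\p\bar\p\psi$ on $T\times T'$. For $Z_0$ it is $n-1$.

\begin{lemma}\label{levi}
Let $D=\BB^n$ and $2\le p\le n$. Then $\sum k_j^p=1$, and every extra hypersurface has Levi rank at most $p-2$.
\end{lemma}

\begin{proof}[\bf Proof]
By (\ref{local}), $\alpha_j^p$ has a pole of order at most $p+1$ along a mixed hypersurface $Z$. Up to a universal nonzero constant, the coefficient of $\psi^{-p-1}$ is
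$$m_Z(\alpha_j)^p\;\p\psi\wedge\bar\p\psi\wedge(\p\bar\p\psi)^{p-1}.$$
The wedge product is nonzero exactly when the Levi rank is at least $p-1$. Sum over $j$ and compare with $\omega^p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(a) for $D=\BB^n$]
Here $2\le p\le n-1$. Suppose that $Z$ is extra. We show in three steps that its Levi rank is at least $n-2$, which contradicts Lemma \ref{levi}.

{\em Step 1.} Put $\theta=\sum k_j^{p-1}\theta_j$. Expand $\sum(k_j\omega+\theta_j)^p=\omega^p$ along $Z_0$. The terms in $\omega^p$ cancel. Apart from $p\,\theta\wedge\omega^{p-1}$, the remaining terms have poles of order less than $p$. Hence, on $Z_0$,
$$\theta\wedge\p h\wedge\bar\p h\wedge(\p\bar\p h)^{p-2}=0 .$$
Let $T,T'$ now refer to $Z_0$. The restriction $\mathcal L$ of $\p\bar\p h$ to $T\oplus T'$ is a symplectic form in dimension $2(n-1)$. Since $p-2\le n-3$, multiplication by $\mathcal L^{p-2}$ is injective on $2$-forms. So $\theta$ vanishes on $T\times T'$.

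{\em Step 2. No component $W$ of $Z\cap Z_0$ dominates both factors.} Suppose that one does, and let $\chi$ be an equation of $W$ in $Z_0$ near a general point. Then $d\chi$ is nonzero on both $T$ and $T'$. Write $\theta=-\ddb u$, where $u=\sum k_j^{p-1}c_{ja}\log Q_{ja}$. All $k_j$ are positive, so $u|_{Z_0}$ is the sum of a holomorphic function and $b\log\chi$ with $b>0$.

Since $n-1\ge2$, we can choose a local section $\xi$ of $T$ such that $\xi\chi\ne0$ and $\mathcal L(\xi,\cdot)$ is not proportional to $d\chi|_{T'}$. Then choose a local section $\eta$ of $T'$ with $\mathcal L(\xi,\eta)\equiv0$ and $\eta\chi\ne0$. Let $\zeta$ be obtained by applying $\xi$ to the coefficients of $\eta$. For any function $v$ we have $\p\bar\p v(\xi,\eta)=\xi\eta v-\zeta v$ on $Z_0$. Taking $v=h$ shows that $\zeta$ is tangent to $Z_0$. Taking $v=u$ and using Step 1, we get
$$0=-b\,(\xi\chi)(\eta\chi)\chi^{-2}+O(\chi^{-1}),$$
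which is false.

{\em Step 3.} Let $\widehat Z\subset\PP^n\times\overline{\PP^n}$ be the image of the closure of $Z$. It has the same Levi rank $s$ as $Z$. For general $w$, the fibre of $Z$ over $w$ meets the preimage of the hyperplane $H_w$ in $X$. So the intersection of $Z$ with the preimage of $Z_M$ has a component $W$, of dimension $2n-2$, that dominates the second factor. By Step 2, the first projection of $W$ lies over a proper irreducible subvariety $V\subset\PP^n$. Comparing dimensions, we see that $V$ is a hypersurface and that $W$ maps onto $\{(z,w):z\in V,\ w\in H_z\}$. Here $H_z$ is the hyperplane $\{h(z,\cdot)=0\}$. So $H_z$ is a component of the fibre $\widehat Z_z$ for general $z\in V$.

In the projectivized cotangent bundle of $\overline{\PP^n}$, let $\Sigma$ be the closure of the set of pairs $(w,T_w\widehat Z_z)$, where $(z,w)$ is a general point of $\widehat Z$. For fixed $w$ the map $z\mapsto[\bar\p\psi(z,w)]$ has rank $s$, so $\dim\Sigma=n+s$. Now let $z(t)$ approach a general $z\in V$ along a general line. Near a general point of $H_z$, Puiseux's theorem gives holomorphic graphs in $\widehat Z_{z(t)}$ that converge to $H_z$. Their tangent planes converge too. Hence $\Sigma$ contains all pairs $(w,H_z)$ with $z\in V$ and $w\in H_z$. These form a set of dimension $2n-2$, so $s\ge n-2$.
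\end{proof}

\subsection{Sources of rank at least two}

\begin{proof}[\bf Proof of Theorem \ref{main}(a) for $\rank D\ge2$]
We use induction on the rank. Let $S$ be the smooth part of $\p D$. Let $D'$ be the domain in (B3) and $N=\dim D'$, so that the Levi form of $S$ has rank $s=n-1-N$.

Consider the points of $S$ that have a preimage $x$ with $x\notin X^\circ$ or with some $Q_{ja}(x,x)=0$. By the remark after Lemma \ref{irr}, they form a nowhere dense semialgebraic subset of $S$. It lies in a real algebraic set of dimension at most $2n-2$. We call the points of $S$ outside this algebraic set {\em good}.

{\em Step 1. We have $\sum k_j^p=1$. Moreover $\theta_j|_A=0$ for the local leaf $A$ through any point of $\p X_D$ that lies over a good point.}

Such a point is ordinary. Identify $A$ with an open subset of $D'$, and put $\omega'=\omega_{D'}$. By (B3), $\omega^A=\omega'$, so $\alpha_j^A=k_j\omega'+\theta_j|_A$. The form $\theta_j|_A$ is logarithmic. Lemma \ref{limit}(ii) gives $\sum(k_j\gamma+\alpha_j^A)^p=(\gamma+\omega')^p$. Hence
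\begin{equation}\label{face}
\sum_jk_j^{p-q}(\alpha_j^A)^q=(\omega')^q\qquad\text{for }q_0\le q\le p,\quad q_0:=\max(0,p-s-1).
\end{equation}
We have $q_0+1\le p$. Since $p<n$, we also have $q_0+1\le N$.

Suppose that $q_0=0$. The equations for $q=0$ and $q=1$ give $\sum k_j^p=1$ and $\sum k_j^{p-1}\theta_j|_A=0$, and Lemma \ref{pos} applies.

Suppose that $q_0\ge1$. By Lemma \ref{limit}(iii) and Proposition \ref{proper}, $\alpha_j^A$ is the pull-back of $\omega_j$ by a map $A\to\Omega_j$ of rank $N$. As $q_0<N$, the induction hypothesis applies to (\ref{face}) with $q=q_0$. It gives $\alpha_j^A=\kappa_j\omega'$ with constants $\kappa_j$. The form $(\kappa_j-k_j)\omega'$ is logarithmic, so $\kappa_j\ge k_j$ by Lemma \ref{pos}. The equations for $q_0$ and $q_0+1$ now read
$$\sum k_j^{p-q_0}\kappa_j^{q_0}=1=\sum k_j^{p-q_0-1}\kappa_j^{q_0+1}.$$
So $\kappa_j=k_j$ for every $j$, which proves Step 1.

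{\em Step 2. The derivatives $\p F_j/\p z_i$ are holomorphic on $X_D$.}

They are meromorphic and $X_D$ is normal. So it suffices to bound them near a general point of any irreducible divisor $E\subset X_D$. In suitable local coordinates, $E=\{x=0\}$ and $\pi(x,y)=(x^e,y)$ with $y\in\CC^{n-1}$. Since $F_j$ is finite, $F_j|_E$ is an immersion at a general point. By (B2), $\alpha_j\ge c\,\omega$ on the span of the $\p_y$ near that point, for some $c>0$. Therefore $\mu_p\ge\mu_{n-1}\ge c$. Now (\ref{eig}) bounds $\mu_1$, and hence $dF_j$.

{\em Step 3. We have $\operatorname{tr}_\omega\alpha_j\le nk_j$ on $X_D$.}

Let $g\in\Aut_0(D)$ be such that $g(e_1)$ is good. Then $g(te_1)$ is good for all $t$ on the unit circle, with finitely many exceptions $\zeta_i$. Put $Y=dg_{te_1}(e_2)$. For $|t|<1$ this is a unit vector for $\omega$, and for $|t|=1$ it is tangent to the leaf. Define
$$v(t)=\max\big\{\log|dF_j(Y)|^2_{\omega_j}(x):\ x\in X_D,\ \pi(x)=g(te_1)\big\},\qquad|t|<1 .$$
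By Step 2 and the nonpositivity of the bisectional curvature, $v$ is subharmonic. By (\ref{split}) and Step 1, $v$ tends to $\log k_j$ at every point of the circle other than the $\zeta_i$. The function $e^v$ is semialgebraic, and it is continuous on the closed disc minus the $\zeta_i$. By \L ojasiewicz's inequality, $v+C\sum\log|t-\zeta_i|$ is bounded above for large $C$. The mean value inequality for this function gives $v(0)\le\log k_j$.

Thus $|dF_j(dg_0e_2)|^2_{\omega_j}\le k_j$ at all points of $X_D$ over $g(0)$. This holds for a dense set of $g$, and so for all $g\in\Aut_0(D)$. The isotropy group acts irreducibly on the tangent space, so averaging over it proves Step 3.

Finally, let $\sigma_p(\alpha_j)$ be the $p$-th elementary symmetric function of the eigenvalues of $\alpha_j$. Take the trace of (\ref{eq}) and apply Maclaurin's inequality:
$$\binom np=\sum_j\sigma_p(\alpha_j)\le\binom np\sum_j\Big(\frac{\operatorname{tr}_\omega\alpha_j}{n}\Big)^p\le\binom np\sum_jk_j^p=\binom np .$$
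Equality holds throughout. Since $p\ge2$, all eigenvalues of $\alpha_j$ equal $k_j$, which is (\ref{goal}).
\end{proof}

\section{Volume forms}

\subsection{Targets of small rank}

\begin{proof}[\bf Proof of Theorem \ref{main}(b)]
Let $r=\rank D$. Fix $j$ and choose $a$ with $\ell_{ja}\ge1$. Put $\Omega=\Omega_{ja}$ and $r'=\rank\Omega\le r$. Take a point $z$ of the Shilov boundary of $D$ with $\pi^{-1}(z)\subset X^\circ$. Let $f_1,f_2$ be two branches of $F_{ja}$ near $z$, possibly equal, given by sheets of $X_D$. For real $t<1$ close to $1$, (B1) allows us to write
$$h_\Omega(\zeta f_1(tz),f_2(z))=\prod_{i=1}^{r'}(1-\zeta\lambda_i(t)),\qquad \zeta\in\CC,$$
where $|\lambda_i(t)|\le\|f_1(tz)\|$ and $\sum\lambda_i(t)=\langle f_1(tz),f_2(z)\rangle$. The function $1-\|f_1(tz)\|$ is positive and superharmonic in the unit disc near $t=1$. So Hopf's lemma gives $|1-\lambda_i(t)|\ge c(1-t)$ with $c>0$. On the other hand $h(tz,z)=(1-t)^r$, and (\ref{fact}) gives $\prod|1-\lambda_i(t)|\le C(1-t)^r$.

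Hence $r'=r$, so that $\Omega_j=\Omega$, and every $\lambda_i(t)$ tends to $1$. Therefore $\langle f_1(z),f_2(z)\rangle=r$. Since $\langle Z,Z\rangle\le r$ on the closure of $\Omega$, this forces $f_1(z)=f_2(z)$. The same holds at nearby points of the Shilov boundary, so $f_1=f_2$. Thus $F_j$ descends to a proper holomorphic map $D\to\Omega_j$.

If $r\ge2$, Theorem \ref{tsai} shows that $\theta_j$ is a constant multiple of $\omega$. It has no pole along $Z_0$, so it is zero. If $r=1$, the Schwarz lemma gives $\alpha_j\le c_{ja}\omega\le k_j\omega$. Since $\sum k_j^n=1$ by Lemma \ref{levi}, equation (\ref{eq}) forces equality.
\end{proof}

\subsection{The ball of dimension two}

\begin{proof}[\bf Proof of Theorem \ref{main}(c)]
Here $D=\BB^2$. Suppose that extra hypersurfaces exist. By Lemma \ref{levi}, each extra $Z$ has Levi rank $0$. So near a general point it has an equation $t(z)=\tau(w)$. The direction $\ker dt$ is then algebraic over $K$, and similarly for $\tau$. Enlarge $K$ so that it contains all branches of these directions. Then each extra $Z$ determines one foliation on $X$ and one on $\overline X$. Their general leaves are components of the fibres of $Z$. So they are the general fibres of rational maps onto curves $C$ and $C'$, and $Z$ is the pull-back of a mixed curve in $C\times C'$.

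{\em Step 1. Reduction to a linear equation.} Let $A\times B\subset Z$ be a general product of leaves. Put $\beta=-\ddb\log(t-\tau)$, and write $\alpha_j=m_Z(\alpha_j)\beta+\tilde\alpha_j$. As in Lemma \ref{limit}, $\tilde\alpha_j|_{A\times B}$ is logarithmic. Its kernels are $\nu^\ell\varphi|_{A\times B}$, where $\varphi$ runs over $h$ and the $Q_{ja}$, and $\ell=\operatorname{ord}_Z\varphi$. Since $\beta^2=0$, the vanishing of the double pole of $\sum\alpha_j^2$ along $Z$ says that
$$\sum_jm_Z(\alpha_j)\,\tilde\alpha_j|_{A\times B}=0 .$$
Fix $j$ with $m_Z(\alpha_j)>0$. By Lemma \ref{pos}, no kernel of $\tilde\alpha_j|_{A\times B}$ vanishes on a mixed curve of $A\times B$. This has two consequences.

First, since $k_j>0$, the function $h|_{A\times B}$ is a product of a function on $A$ and a function on $B$. In homogeneous coordinates $h$ is a nondegenerate pairing on $\CC^3$, and it has rank one on the linear spans of $\pi(A)$ and $\pi(B)$. So both spans have dimension two, and the leaves lie over lines.

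Second, every other mixed $Z'$ with $m_{Z'}(\theta_j)>0$ shares its first or its second foliation with $Z$. Otherwise $A$ and $B$ would dominate the two curves attached to $Z'$. Then $Z'\cap(A\times B)$ would contain a mixed curve, on which one of the kernels would vanish. It follows that the mixed poles of $\theta_j$ all share the first foliation or all share the second. Since $\theta_j$ is real, they share both, and the two foliations are conjugate. Let $f_j:X\dashrightarrow C_j$ define the first one, and pass to a model on which $f_j$ is a morphism. For general $z_0,w_0$, the function $Q_{ja}(z,w)/(Q_{ja}(z,w_0)Q_{ja}(z_0,w))$ has no zeros or poles on a general fibre of $f_j\times\overline{f_j}$. So it descends to a kernel on $C_j$. Hence $\theta_j$ is the pull-back of a logarithmic form on $C_j$, and $\theta_j^2=0$.

Equation (\ref{eq}) now reads $\sum k_j\theta_j\wedge\omega=0$. Collecting the terms that have the same foliation, we get $\sum_if_i^*\vartheta_i\wedge\omega=0$. Here the $\vartheta_i$ are nonzero logarithmic forms on curves, and the $f_i$ define distinct foliations.

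{\em Step 2. The linear equation has no solution.} Put $\hat z=(1,z_1,z_2)$. Write the leaves of $f_i$ locally as $l_i(t)\cdot\hat z=0$, with $l_i(t)\in\CC^3$, and let $t_i$ be the corresponding local function on $X$. Write $\vartheta_i=\sqrt{-1}\,\Theta_i\,dt\wedge d\bar t$. For $l=(l^0,l^1,l^2)$ put $[l]=|l^1|^2+|l^2|^2-|l^0|^2$. This Hermitian form has no isotropic plane, so $[l_i(t)]\not\equiv0$. The squared norm of a covector $\xi$ for $\omega$ is $h\,(|\xi|^2-|\xi\cdot z|^2)$. So the equation becomes
\begin{equation}\label{web}
\sum_i\frac{\Theta_i(t_i,\bar t_i)\,[l_i(t_i)]}{|l_i'(t_i)\cdot\hat z|^2}=0 .
\end{equation}

Suppose that the lines $l_1(t)$ form a pencil, and take $l_1$ affine in $t$. After polarization, $[l_1]$ vanishes to order at most one on any mixed hypersurface. But $\Theta_1$ has a double pole on some mixed hypersurface, and along it the other terms of (\ref{web}) are regular. This is impossible.

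So the lines $l_1(t)$ are the tangents of an irreducible plane curve $V$ that is not a line. The variety $X$ maps finitely onto the incidence surface of points and tangent lines. Hence there is a curve $\widetilde V\subset X$ over $V$ along which $l_1(t_1)$ is the tangent to $V$ at $z$. No $f_i$ is constant on $\widetilde V$, because $V$ is not a line. So near a general point $x_0\in\widetilde V$ all numerators in (\ref{web}) are smooth.

Differentiate $l_i(t_i)\cdot\hat z=0$ along $\widetilde V$. This shows that the $i$-th denominator vanishes on $\widetilde V$ exactly when $l_i(t_i)$ is the tangent to $V$ at $z$. Let $I\ni1$ be the set of these $i$. For $i\in I$ we may use one parametrization $l(t)$ of the tangents. At $x_0$ the equation $l(t)\cdot\hat z=0$ has a root of multiplicity exactly two, and nearby each $t_i$, $i\in I$, is one of the two roots close to it. So the denominators with $i\in I$ tend to zero at $x_0$, and their ratios tend to $1$. Multiplying (\ref{web}) by one of them and passing to the limit, we get
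$$\sum_{i\in I}(f_i|_{\widetilde V})^*\vartheta_i=0 .$$
Each summand is a nonzero logarithmic form on $\widetilde V$, which contradicts Lemma \ref{pos}.
\end{proof}

\subsection{Failure of rigidity in higher rank}

The examples come from the classical realization of $D$ as a Siegel domain of the third kind.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Choose a boundary component of $D$ of rank one. It is a ball $\BB^d$ with $1\le d<n$. Its stabilizer $P\subset\Aut_0(D)$ is parabolic, so it acts transitively on $D$. The Siegel domain realization gives a $P$-equivariant holomorphic surjection $\varpi:D\to\BB^d$ (see \cite{WK} or \cite[Chapter III]{AMRT}). Let
$$F=(\mathrm{id},\varpi):D\to\Omega_1:=D\times\BB^d .$$
The K\"ahler form $\omega_D+\varpi^*\omega_{\BB^d}$ is $P$-invariant. So its $n$-th power equals $c^n\omega_D^n$ for a constant $c>0$, and we take $\omega_1=c^{-1}(\omega_D+\omega_{\BB^d})$. The form $\varpi^*\omega_{\BB^d}$ has rank $d$, so $F^*\omega_1$ is not a multiple of $\omega_D$. A totally geodesic embedding would induce a Hermitian symmetric metric on the irreducible domain $D$, and such a metric is a multiple of $\omega_D$. So $F$ is not totally geodesic.
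\end{proof}

\begin{remark}
The target can be irreducible. Let $\mathcal H_g$ be the Siegel upper half space, $g\ge2$, with $\omega_{\mathcal H_g}=-\ddb\log\det\operatorname{Im}\tau$. Define $F:\mathcal H_g\to\mathcal H_{g+1}$ by $F(\tau)=\operatorname{diag}(\tau,\tau_{11})$. At every point the eigenvalues of $F^*\omega_{\mathcal H_{g+1}}$ are $2,1,\dots,1$. So $F^*\omega_{\mathcal H_{g+1}}^n=2\,\omega_{\mathcal H_g}^n$.
\end{remark}

\begin{remark}
For $p=n$, the individual terms of (\ref{eq}) need not even be invariant. Using Mok's square root embedding \cite{Mo3}, put $F_1(\tau)=\operatorname{diag}(\tau,\sqrt{\tau_{11}})$ and $F_2(\tau)=\operatorname{diag}(\tau,\sqrt{-1}\sqrt{\tau_{11}})$. With $\phi=\frac12\arg\tau_{11}$, the two pull-backs of $\omega^n_{\mathcal H_{g+1}}$ are $(1+\cos^2\phi)\,\omega_{\mathcal H_g}^n$ and $(1+\sin^2\phi)\,\omega_{\mathcal H_g}^n$. Their sum is $3\,\omega_{\mathcal H_g}^n$.
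\end{remark}

\begin{remark}
The construction gives nothing for the ball, whose boundary components are points. For $D=\BB^n$, $p=n\ge3$ and targets of higher rank, Theorem \ref{alg}, Proposition \ref{proper} and Lemma \ref{levi} still apply. We do not know whether the $F_j$ must be isometries in that case.
\end{remark}

\end{document}
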